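\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\gamma}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\div}{{\rm div}\,}
\def\d{\partial}

\title{\large\bfseries FINITE LOSS OF DERIVATIVES FOR HYPERBOLIC OPERATORS:\\
THE SHARP CONDITION ON THE REGULARITY IN TIME AND SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
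{\small We consider second order strictly hyperbolic operators whose coefficients have a prescribed modulus of smoothness in time and a prescribed modulus of continuity in space. We find a condition on the two moduli which gives an energy estimate with time-dependent loss of derivatives, and which is necessary for a finite loss in dimension $N\geq2$. For coefficients which are log-Zygmund in time and log-Lipschitz in space, we extend the estimate of Colombini, Del Santo, Fanelli and M\'etivier to data of finite energy, and we obtain a lifespan of optimal order. Finally, we show that log-Zygmund regularity in all the variables guarantees a finite loss if and only if $N=1$.}

\subsubsection*{Mathematics Subject Classification (2020)}
{\small Primary: 35L15; Secondary: 35B45, 35B65, 35R05}

\subsubsection*{Keywords}
{\small Hyperbolic operators, log-Zygmund regularity, loss of derivatives, lifespan, counterexamples}

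\section{Introduction}

We study the Cauchy problem for the operator
$$
Lu:=\d_t^2u-\div\bigl(a(t,x)\nabla u\bigr),\qquad (t,x)\in\R\times\R^N,
$$
where the matrix $a$ is continuous, real and symmetric, and satisfies
\begin{equation}\label{hyp}
\lambda_0|\xi|^2\leq a(t,x)\xi\cdot\xi\leq\Lambda_0|\xi|^2
\end{equation}
for some $0<\lambda_0\leq\Lambda_0$. We write $U=(u,\d_tu)$ and $\HH^s=H^s\times H^{s-1}$. If $a$ is Lipschitz continuous in $t$, the problem is well-posed in $\HH^1$. For rougher coefficients, solutions may lose derivatives.

For $a=a(t)$, Colombini, De Giorgi and Spagnolo \cite{CDGS} proved that the loss is finite under a log-Lipschitz condition, and Cicognani and Colombini \cite{CC} showed that it does occur. Tarama \cite{Tar} added a corrector to the energy and reached the log-Zygmund condition, which involves second differences only. The survey \cite{GG} describes this theory.

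Coefficients which are log-Lipschitz in $(t,x)$ were treated by Colombini and Lerner \cite{CL} and by Colombini and M\'etivier \cite{CM}. Colombini and Del Santo \cite{CDS}, for $N=1$, and then Colombini, Del Santo, Fanelli and M\'etivier \cite{CDFM}, for all $N$, allowed $a$ to be log-Zygmund in $t$ and log-Lipschitz in $x$. The main theorem of \cite{CDFM} states that for every $\theta\in\,]0,1[$ there are $\beta,T,C>0$ such that
\begin{equation}\label{old}
\sup_{0\leq t\leq T}\|U(t)\|_{\HH^{1-\theta-\beta t}}\leq C\Bigl(\|U(0)\|_{\HH^{1-\theta}}+\int_0^T\|Lu(t)\|_{H^{-\theta-\beta t}}\,dt\Bigr).
\end{equation}
Later it was shown that there is no loss in $\HH^{1/2}$ if $a$ is Zygmund in $(t,x)$, see \cite{CDFM2}, and no loss in $\HH^s$, $0<s\leq1$, if $a$ is Zygmund in $t$ and Lipschitz in $x$, see \cite{CDF}. The papers \cite{CDF2} and \cite{CR} deal with coefficients which oscillate rapidly near $t=0$ and are Lipschitz or log-Lipschitz in $x$.

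Our aim is to find out how much regularity in space a given regularity in time requires. Theorem \ref{t:crit} gives a criterion on the pair of moduli, which is sufficient for every $N$ and necessary for $N\geq2$. Theorem \ref{t:life} improves \eqref{old} under the hypotheses of \cite{CDFM}: it includes $\theta=0$, and it replaces the linear loss by a curve which gives the right order of the lifespan. Theorem \ref{t:iso} decides whether ``log-Lipschitz in $x$'' can be relaxed to ``log-Zygmund in $(t,x)$''. The answer depends on the dimension.

The following heuristic picture guides the proofs. At frequency $2^\nu$, the coefficients can amplify the $\HH^{1/2}$ norm of a wave at a rate $f(\nu)$, determined by their regularity in time. They can also move the wave along the $\nu$ axis at a certain speed $G(\nu)$, without changing this norm. The loss is infinite when a wave can be carried quickly to a frequency where the amplification beats every power of its initial frequency, and then carried back.

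We borrow from \cite{CDGS} the link between regularization and frequency, from \cite{Tar} the corrector, and from \cite{CL} the time-dependent dyadic weights. The use of a large parameter follows \cite{CDFM}, and the special role of $\HH^{1/2}$ was discovered in \cite{CDFM2}. Paradifferential calculus is replaced here by the functional calculus of a regularized square root of the elliptic part of $L$. Our counterexample combines two effects known in wave physics: compression by a modulation which travels with the wave \cite{GHP}, and dispersion along the layers of a laminate \cite{QK}.

\medskip
Section \ref{s:res} contains the statements and Section \ref{s:tools} the operator calculus. The energy estimates are proved in Section \ref{s:en}, and the counterexamples are built in Section \ref{s:ce}. Section \ref{s:1d} is devoted to $N=1$.

\section{Basic definitions and main results}\label{s:res}

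Throughout, $\log$ is the logarithm in base $2$.

\begin{defin}
A \emph{gauge} is a nondecreasing function $f:[1,\infty[\,\to\,]0,\infty[$ such that $f(2\nu)\leq Df(\nu)$ for some constant $D$. Gauges are extended by a constant to $[0,1]$. Given two gauges $f,g$, we say that a matrix $a$ satisfying \eqref{hyp} belongs to $\mc C(f,g)$ if
\begin{align}
|a(t+\tau,x)+a(t-\tau,x)-2a(t,x)|&\leq\tau\,f\bigl(\log(1/\tau)\bigr),&&0<\tau\leq1/2,\label{ht}\\
|a(t,x+y)-a(t,x)|&\leq|y|\,g\bigl(\log(1/|y|)\bigr),&&0<|y|\leq1/2.\label{hx}
\end{align}
It belongs to $\mc Z(f)$ if \eqref{ht} holds for increments of length $\tau$ in every direction of $\R^{1+N}$.
\end{defin}

The hypotheses of \cite{CDFM} correspond to $f=K_1\nu$ and $g=K_2\nu$. We say that $L$ has \emph{finite loss} if there are $m\in\N$ and $T,C>0$ such that
\begin{equation}\label{fl}
\sup_{0\leq t\leq T}\|u(t)\|_{H^{-m}}\leq C\Bigl(\|U(0)\|_{\HH^{m+1}}+\int_0^T\|Lu(t)\|_{H^m}\,dt\Bigr)
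\end{equation}
for all $u\in C^2([0,T];H^\infty)$. Define the gauges $F(\nu):=\nu f(\nu)$ and $G:=\min\{g,F\}$, and consider the following condition, in which the integral is oriented:
\begin{equation}\label{star}
\liminf_{\nu\to\infty}\int_{f(\nu)/M}^{\nu}\frac{d\sigma}{G(\sigma)}>0\qquad\text{for some }M>0.
\end{equation}

\begin{theo}\label{t:crit}
Let $f$ and $g$ be gauges.
\begin{itemize}
\item[(i)] Assume \eqref{star}, and let $N\geq1$ and $a\in\mc C(f,g)$. There are $\beta,T,C>0$, depending only on $N,\lambda_0,\Lambda_0,f,g$, such that for all $u\in C^2([0,T];H^\infty)$
$$
\sup_{0\leq t\leq T}\|U(t)\|_{\HH^{1/2-\beta t}}\leq C\Bigl(\|U(0)\|_{\HH^{1/2}}+\int_0^T\|Lu(t)\|_{H^{-1/2}}\,dt\Bigr).
$$
\item[(ii)] Assume that \eqref{star} fails and $N\geq2$. There is $a\in\mc C(f,g)\cap\mc Z(f)$, smooth for $t\neq0$ and equal to the identity outside a compact set, for which $L$ does not have finite loss.
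\end{itemize}
\end{theo}

\begin{rem}\label{r:ex}
Here are three instances of the criterion.
\begin{itemize}
\item[(a)] If $f=K\nu$, then \eqref{star} holds exactly when $g=O(\nu)$. So, for $N\geq2$, no gauge weaker than the log-Lipschitz one is admissible in the theorem of \cite{CDFM}.
\item[(b)] If $f=\nu^\alpha$ with $0<\alpha<1$, and $g=\nu\log^b(1+\nu)$, then \eqref{star} holds exactly when $b\leq1$. Here the coefficients need not be log-Lipschitz in any variable.
\item[(c)] By Marchaud's inequality, $\mc Z(f)\subset\mc C(f,CF)$. Hence, for $N\geq2$, all the operators in $\mc Z(f)$ have finite loss exactly when \eqref{star} holds with $G=F$. For $f=\log^b(1+\nu)$ this means $b\leq1$.
\end{itemize}
\end{rem}

\begin{theo}\label{t:life}
Let $K_1,K_2>0$.
\begin{itemize}
\item[(i)] There is $C_0=C_0(N,\lambda_0,\Lambda_0)$ with the following property. Let $a\in\mc C(K_1\nu,K_2\nu)$, and let $s:[0,T]\to\,]0,1]$ be a $C^1$ function such that
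\begin{equation}\label{ode}
s'(t)\leq-C_0\bigl(K_1+K_2\,|s(t)-1/2|\bigr).
\end{equation}
For all $U_0$ and $h$ for which the right-hand side below is finite, the problem $Lu=h$, $U(0)=U_0$ has a unique solution with $U\in C([0,T];\HH^r)$, $0<r<s(T)$, and
\begin{equation}\label{new}
\sup_{0\leq t\leq T}\|U(t)\|_{\HH^{s(t)}}\leq C\Bigl(\|U_0\|_{\HH^{s(0)}}+\int_0^T\|h(t)\|_{H^{s(t)-1}}\,dt\Bigr).
\end{equation}
The constant $C$ depends only on $N,\lambda_0,\Lambda_0,K_1,K_2$. For $s(0)=1$ one can take any
$$
T<T_*:=\frac{2}{C_0K_2}\ln\Bigl(1+\frac{K_2}{2K_1}\Bigr).
$$
\item[(ii)] Let $N\geq2$, $K_1\leq K_2$ and $m\in\N$. There is $a\in\mc C(K_1\nu,K_2\nu)$, with $\lambda_0=1/2$ and $\Lambda_0=2$, for which \eqref{fl} fails with this $m$ and $T=C_{m,N}K_2^{-1}\ln(1+K_2/K_1)$.
\end{itemize}
\end{theo}

The choice $s(t)=1-\theta-\beta t$ with $\beta=C_0(K_1+K_2)$ gives \eqref{old} for all $\theta\in[0,1[\,$, with $\beta$ and $C$ independent of $\theta$. Linear solutions of \eqref{ode} only reach times of order $1/(K_1+K_2)$, whereas $T_*\to\infty$ as $K_1\to0$.

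\begin{theo}\label{t:iso}
Let $K>0$. If $N=1$, $a\in\mc Z(K\nu)$ and $1/2<s<1$, there are $T,C>0$ such that for all $u\in C^2([0,T];H^\infty)$
$$
\sup_{0\leq t\leq T}\|U(t)\|_{\HH^0}\leq C\Bigl(\|U(0)\|_{\HH^s}+\int_0^T\|Lu(t)\|_{H^{s-1}}\,dt\Bigr).
$$
If $N\geq2$, there is $a\in\mc Z(K\nu)$ for which $L$ does not have finite loss.
\end{theo}

The last assertion is the case $f=K\nu$, $g=F$ of Theorem \ref{t:crit}(ii). We do not decide whether \eqref{star} is necessary for the classes $\mc C(f,g)$ when $N=1$.

\section{Tools}\label{s:tools}

In this section and the next, unless stated otherwise, the constants $C$ depend only on $N,\lambda_0,\Lambda_0$. We use a small number $\eta>0$, depending on the same data; the constants $C$ are uniform as $\eta\to0$. We also use a large integer $J$, which is chosen last and may depend on $\eta,f,g$ as well.

\subsection{Littlewood-Paley decomposition with a parameter}

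Let $\chi\in C_c^\infty(\{|\xi|<2\})$ be radial, nonincreasing in $|\xi|$, and equal to $1$ for $|\xi|\leq1$. Set $\g=2^J$ and
$$
S_j=\chi(2^{-j}D_x),\qquad\Delta_J=S_J,\qquad\Delta_j=S_j-S_{j-1}\quad(j>J).
$$
Sums run over indices $\geq J$. We write $j\vee k$ and $j\wedge k$ for the maximum and the minimum. The norm of $H^s$ is defined with the weight $(\g^2+|\xi|^2)^{s/2}$, so that $\|v\|_{H^s}^2\sim\sum2^{2js}\|\Delta_jv\|^2$ for $|s|\leq1$. Here $\|\cdot\|$ is the norm of $L^2$, or the operator norm on $L^2$.

A positive sequence $\omega$ is \emph{slow} if $|\log(\omega_{j+1}/\omega_j)|\leq\eta$. For $\mu\in\{0,1\}$ we write $T=O_\mu(\omega)$ if
$$
\|\Delta_jT\Delta_k\|\leq C\,\omega_{j\vee k}\,2^{\mu(j\vee k)}\,2^{-\sigma|j-k|}.
$$
The sequence $\omega$ may be a constant. The exponent $\sigma$ starts at $0.99$ and decreases slightly a finite number of times, staying above $0.9$. For slow $\omega,\omega'$ we have
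\begin{equation}\label{comp}
O_\mu(\omega)\,O_0(\omega')=O_\mu(\omega\omega'),\qquad O_0(\omega')\,O_\mu(\omega)=O_\mu(\omega\omega'),
\end{equation}
because $\sum_l2^{\mu(j\vee l)}2^{-(\sigma-\eta)(|j-l|+|l-k|)}\leq C(1+|j-k|)2^{\mu(j\vee k)}2^{-(\sigma-\eta)|j-k|}$.

\subsection{On the regularized coefficients}

Replacing $f(\nu)$ by $\nu^{-1}\int_\nu^{2\nu}f$, and likewise $g$, enlarges the gauges by bounded factors and preserves \eqref{star}. So we may assume that they are locally Lipschitz, with $\nu f'/f$ and $\nu g'/g$ bounded. For $J$ large, the sequences $f,g,F$ are then slow, and $F^2\leq2^\nu f$ and $F\leq\eta2^\nu$ for $\nu\geq J$.

Let $a_n$ be the convolution of $a$ in time with an even nonnegative mollifier at scale $2^{-n}$. It satisfies \eqref{hyp}, and for $n\geq J$
\begin{equation}\label{reg}
2^n|a_n-a|+|a_{n+1}'-a_n'|+2^{-n}|a_n''|\leq Cf(n),\qquad|a_n'|\leq CF(n).
\end{equation}
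Indeed, $a_n-a$ and $a_n''$ are averages of second differences of $a$, so \eqref{ht} gives their bounds for $n$ beyond a fixed threshold. The bound on $a_{n+1}'-a_n'$ follows by interpolation. Summing it, and taking $J$ large, gives the last one.

Convolution in $(t,x)$ preserves all our hypotheses. The mollified matrices converge to $a$ uniformly, hence in $L^\infty_tC^\alpha_x$ for every $\alpha<1$. The corresponding elliptic operators therefore converge in norm from $H^s$ to $H^{s-2}$, for $0<s<1$. So \emph{we assume that $a\in C_b^\infty$}, and we prove estimates which do not depend on this extra regularity.

\subsection{A calculus for the square root}

For a matrix $b(x)$ satisfying \eqref{hyp}, let $A_b=\g^2-\div(b\nabla)$ and $P_b=A_b^{1/2}$. By interpolation, $\|P_b^sv\|\sim\|v\|_{H^s}$ for $|s|\leq1$. In particular $\|\Delta_jP_b\Delta_k\|\leq C2^{j\wedge k}$, so $P_b=O_1(1)$.

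\begin{lemma}\label{l:T}
Let $b,\tilde b$ satisfy \eqref{hyp}, let $b_1$ be a bounded symmetric matrix, and set
$$
T_i(b,\tilde b;b_1)=-\int_0^\infty r^i\,e^{-rP_b}\,\div\bigl(b_1\nabla e^{-rP_{\tilde b}}\bigr)\,dr,\qquad i=0,1.
$$
Then $T_i=O_{1-i}(\|b_1\|_{L^\infty})$. The same holds for the derivatives of $T_i$, of any fixed order, with respect to $(b,\tilde b)\in L^\infty$.
\end{lemma}

\begin{proof}
For $\zeta\in i\R$ and $|s|\leq1$, the spectral theorem gives
$\|(\zeta-A_b)^{-1}\|_{H^{-1}\to H^s}\leq C|\zeta|^{(s-1)/2}$.
By the resolvent identity, the derivatives with respect to $b$ obey the same bound. Write $e^{-rP_b}$ as the Cauchy integral of $e^{-r\sqrt\zeta}(\zeta-A_b)^{-1}$ along $i\R$. Its norm from $H^{-1}$ to $H^s$ is then at most $Cr^{-1-s}$ for $s=\pm\sigma$. Hence
$$
\|\Delta_je^{-rP_b}\|_{H^{-1}\to L^2}\leq Cr^{-1}\vartheta(2^jr),\qquad\vartheta(r):=\min\{r,1/r\}^\sigma,
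$$
and similarly for the derivatives in $b$. We use this bound and its adjoint, together with
$$
\int_0^\infty r^{i-2}\vartheta(2^jr)\vartheta(2^kr)\,dr\leq C(1+|j-k|)\,2^{(1-i)(j\vee k)}2^{-\sigma|j-k|}.
$$
This proves the lemma.
\end{proof}

Differentiating $e^{-rP_b}(P_b-P_{\tilde b})e^{-rP_{\tilde b}}$ in $r$, as a form on $H^1$, gives $P_b-P_{\tilde b}=T_0(b,\tilde b;b-\tilde b)$. An integration by parts gives $P_bT_1+T_1P_{\tilde b}=T_0$. Now set
$$
A=A_{a(t)},\qquad P=P_{a(t)},\qquad P_n=P_{a_n(t)},\qquad Y_n=T_1(a_n,a_n;a_n').
$$
Then $P_n'=P_nY_n+Y_nP_n$, and Lemma \ref{l:T} and \eqref{reg} yield
\begin{equation}\label{Pn}
\begin{aligned}
P_n-P&=O_1\bigl(2^{-n}f(n)\bigr),&\qquad Y_n&=O_0\bigl(F(n)\bigr),\\
Y_{n+1}-Y_n&=O_0\bigl(f(n)\bigr),&Y_n'&=O_0\bigl(2^nf(n)\bigr).
\end{aligned}
\end{equation}
We regularize each matrix entry at the larger of its two frequencies:
$$
\wt P=\sum_{j,k}\Delta_jP_{j\vee k}\Delta_k,\qquad\wt Y=\sum_{j,k}\Delta_jY_{j\vee k}\Delta_k,\qquad Z=\wt P+i\wt Y.
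$$
The operators $\wt P$ and $\wt Y$ are real and symmetric, and by \eqref{Pn}
\begin{equation}\label{Pt}
\Pi:=\wt P-P=O_0(f),\qquad\wt Y=O_0(F),\qquad\wt Y'=O_1(f),\qquad Z=O_1(1).
\end{equation}
In particular $\|\Pi v\|\leq C\eta\|Pv\|\leq\frac12\|Pv\|$. So $\wt P$ is self-adjoint with domain $H^1$, it satisfies $\wt P\geq P/2\geq\g/2$, and $\|\wt P^sv\|\sim\|v\|_{H^s}$ for $|s|\leq1$.

\begin{lemma}\label{l:ric}
One has $E:=\wt P'-\wt P\wt Y-\wt Y\wt P=O_1(f)$ and $\mc R:=Z^2-iZ'-A=O_1(f)$.
\end{lemma}

\begin{proof}
By \eqref{comp}, $\Pi\wt Y$ and $\wt Y\Pi$ are $O_1(f)$. The rest of $E$ is the sum, over $j$ and $k$, of the operators
$$
\Delta_j\bigl((P_n-P)Y_n+P(Y_n-\wt Y)\bigr)\Delta_k,\qquad n=j\vee k,
$$
and of their adjoints. We have $(P_n-P)Y_n=O_1(f(n))$. Since $|n-l\vee k|\leq|j-l|$, telescoping in \eqref{Pn} gives
$$
\|\Delta_l(Y_n-\wt Y)\Delta_k\|\leq Cf(n)(1+|j-l|)2^{\eta|j-l|}2^{-\sigma|l-k|}.
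$$
We multiply by $\|\Delta_jP\Delta_l\|\leq C2^{j\vee l}2^{-|j-l|}$ and sum in $l$ as for \eqref{comp}. This proves the claim on $E$. Finally, $\mc R=P\Pi+\Pi P+\Pi^2-\wt Y^2+\wt Y'-iE$, and each term is $O_1(f)$.
\end{proof}

\section{Proof of the energy estimates for $L$}\label{s:en}

\subsection{Approximate energy}

It is enough to consider real-valued functions. For $U=(u,p)$ let
$$
x_j(U)=2^{j/2}\|\Delta_ju\|+2^{-j/2}\|\Delta_jp\|,\qquad X_\nu(U)=\sum_j2^{-|j-\nu|/5}x_j(U).
$$
Then $x_j\leq X_j\leq2^{|j-\nu|/5}X_\nu$. Moreover $\sum\omega_\nu^2X_\nu^2\leq C\sum\omega_j^2x_j^2$ if $\omega$ is a product of two slow sequences. We define
$$
z[U]=p-iZu=p+\wt Yu-i\wt Pu,\qquad R_\nu=(\wt P+2^\nu-\g)^{-1},
$$
and the symmetric bilinear forms
$$
e_\nu(U,V)=\Re\bigl((R_\nu-R_{\nu+1})z[U],z[V]\bigr)=2^\nu\,\Re\bigl(R_\nu z[U],R_{\nu+1}z[V]\bigr).
$$
The term $\wt Yu$ plays the role of Tarama's corrector. With $z=z[U]$ we have
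$$
(\wt P^{-1}z,z)\sim\|p+\wt Yu\|_{H^{-1/2}}^2+\|u\|_{H^{1/2}}^2\qquad\text{and}\qquad\|\wt Yu\|_{H^{-1/2}}\leq C\|u\|_{H^{1/2}}.
$$
Therefore
\begin{equation}\label{sum}
\sum_\nu e_\nu(U,U)=(\wt P^{-1}z,z)\sim\sum_jx_j(U)^2.
\end{equation}

The spectral theorem gives
$$
\|\Delta_jR_\nu\Delta_k\|\leq C2^{-j\vee k},\qquad\|R_\nu\Delta_j\|_{L^2\to H^s}\leq C2^{-(1-s)(j\vee\nu)}\quad(s=0,\,1/4).
$$
The first bound, \eqref{Pt} and Lemma \ref{l:ric} imply, since $\sigma-1/2>1/5+\eta$,
\begin{equation}\label{env}
\|\Delta_jz\|\leq C2^{j/2}X_j,\qquad\|\Delta_j\mc Ru\|+\|\Delta_jER_\nu z\|\leq C2^{j/2}f(j)X_j.
\end{equation}
The second one implies, for slow $\omega$ and since $1/4>1/5+\eta$,
\begin{equation}\label{res}
\|\Delta_jv\|\leq2^{j/2}\omega_jX_j\ \text{ for all }j\quad\Longrightarrow\quad\|R_\nu v\|+2^{-\nu/4}\|R_\nu v\|_{H^{1/4}}\leq C2^{-\nu/2}\omega_\nu X_\nu.
\end{equation}
In particular
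\begin{equation}\label{loc}
|e_\nu(U,V)|\leq CX_\nu(U)X_\nu(V).
\end{equation}

\subsection{Time derivative of the approximate energy}

The next identity separates the amplification, of size $f$, from the flux between frequencies, of size $F$.

\begin{prop}\label{p:cons}
Let $U=(u,p)$ be $C^1$ in time with values in $H^\infty\times H^\infty$, and set $Q=U'-(p,-Au)$. Then
$$
\frac d{dt}e_\nu(U,U)=2e_\nu(Q,U)+\Phi_\nu-\Phi_{\nu+1}+\varrho_\nu,
$$
where $\Phi_J=0$, $|\Phi_\nu|\leq CF(\nu)X_\nu(U)^2$ and $|\varrho_\nu|\leq Cf(\nu)X_\nu(U)^2$.
\end{prop}

\begin{proof}
As $a$ is smooth, $\wt P$ and $\wt Y$ are $C^1$ in $t$ as operators from $H^{1/2}$ to $H^{-1/2}$. This justifies the differentiations below. We have $z\in L^2$, and the definition of $\mc R$ gives
$$
z'=-i\wt Pz+\wt Yz+\mc Ru+z[Q]\qquad\text{in }H^{-1}.
$$
Next, $R_\nu'=-R_\nu(\wt P\wt Y+\wt Y\wt P+E)R_\nu$ and $z=(\wt P+2^\nu-\g)R_\nu z$. Hence
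$$
\frac d{dt}(R_\nu z,z)=\Phi_\nu-(ER_\nu z,R_\nu z)+2\,\Re\bigl(R_\nu z,\mc Ru+z[Q]\bigr),
$$
with $\Phi_\nu:=2(2^\nu-\g)(\wt YR_\nu z,R_\nu z)$. By \eqref{Pt},
$$
|(\wt Yv,v)|\leq C\sum_jF(j)\|\Delta_jv\|^2\leq CF(\nu)\bigl(\|v\|^2+2^{-\nu/2}\|v\|_{H^{1/4}}^2\bigr),
$$
so \eqref{res} gives the bound on $\Phi_\nu$. Subtracting the identities for $\nu$ and $\nu+1$ leaves the remainder
$$
\varrho_\nu=2^\nu\,\Re\Bigl(R_{\nu+1}z,\,R_\nu\bigl(2\mc Ru-E(R_\nu+R_{\nu+1})z\bigr)\Bigr),
$$
which is estimated by \eqref{env} and \eqref{res}.
\end{proof}

\subsection{Total energy}

We use two families of positive $C^1$ weights, $w_\nu(t)$ and $W_\nu(t)$. The first multiplies $e_\nu$, and its variation in $\nu$ will cost $F$. The second acts through the Fourier multiplier $W=\sum W_j\Delta_j$, and its variation will cost $g$. Set
$$
d_\nu=-\d_t\log(w_\nu W_\nu),\qquad\|U\|_t^2=\sum_jw_j^2W_j^2x_j(U)^2,\qquad\mc D=\sum_jd_jw_j^2W_j^2x_j(U)^2.
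$$

\begin{prop}\label{p:tot}
Assume that the following conditions hold on a time interval:
\begin{itemize}
\item[\rm(W1)] $w$ and $d$ are slow, $|\log(W_{\nu+1}/W_\nu)|\leq1$ and $|\d_t\log(W_{\nu+1}/W_\nu)|\leq\eta d_\nu$;
\item[\rm(W2)] $\g+f(\nu)+F(\nu)\,|\log(w_{\nu+1}/w_\nu)|\leq\eta d_\nu$;
\item[\rm(W3)] $\sum_jd_j^{-1}w_j^2\,2^{-j}\|\Delta_j[A,W]u\|^2\leq\eta^2\mc D$.
\end{itemize}
Then, for $u\in C^2(H^\infty)$ and $t_0\leq t$ in this interval,
$$
\|U(t)\|_t\leq C\Bigl(\|U(t_0)\|_{t_0}+\int_{t_0}^t\|(0,Lu(\tau))\|_\tau\,d\tau\Bigr).
$$
\end{prop}

\begin{proof}
We first show that, for $\omega=w$ or $\omega=d^{1/2}w$,
\begin{equation}\label{gard}
\sum_\nu\omega_\nu^2e_\nu(V,V)\sim\sum_j\omega_j^2x_j(V)^2.
\end{equation}
Let $V_\omega=\sum\omega_j\Delta_jV$. Then $x_j(V_\omega-\omega_\nu V)\leq C\eta\,2^{|j-\nu|/10}\omega_jx_j(V)$. By \eqref{loc} and Young's inequality,
$$
\sum_\nu\bigl|\omega_\nu^2e_\nu(V,V)-e_\nu(V_\omega,V_\omega)\bigr|\leq C\eta\sum_j\omega_j^2x_j(V)^2.
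$$
Since $x_j(V_\omega)\sim\omega_jx_j(V)$, we get \eqref{gard} from \eqref{sum} when $\eta$ is small.

Now let $V=WU$ and $\mc E=\sum w_\nu^2e_\nu(V,V)$, so that $\mc E\sim\|U\|_t^2$. Proposition \ref{p:cons} applies to $V$ with
$$
Q=W'W^{-1}V+\bigl(0,\ \g^2Wu+[A,W]u+WLu\bigr).
$$
We may differentiate $\mc E$ term by term, because $X_\nu(V)$ and $X_\nu(Q)$ are $O(2^{-\nu/5})$. After a summation by parts, the flux and the remainder contribute
$$
\sum_{\nu>J}(w_\nu^2-w_{\nu-1}^2)\Phi_\nu+\sum_\nu w_\nu^2\varrho_\nu,
$$
which is $O(\eta\mc D)$ by (W2). The term $\g^2Wu$ also contributes $O(\eta\mc D)$, since $x_j(0,\g^2Wu)\leq\g x_j(V)$. So does the commutator, by \eqref{loc} and (W3).

On the spectrum of $\Delta_j$, the symbol of $W'W^{-1}$ is a convex combination of the numbers $W_l'/W_l$, $|l-j|\leq1$. Thus (W1) gives
$$
x_j\bigl(W'W^{-1}V-(W_\nu'/W_\nu)V\bigr)\leq C\eta\,d_\nu\,2^{|j-\nu|/10}x_j(V).
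$$
So, up to another error $O(\eta\mc D)$, the terms containing $W'$ and $w'$ add up to
$-2\ln2\sum d_\nu w_\nu^2e_\nu(V,V)$. By \eqref{gard} this is at most $-\mc D/C$. For small $\eta$ we conclude that $\mc E'\leq C\mc E^{1/2}\|(0,Lu)\|_t$, and the result follows.
\end{proof}

\subsection{Commutator term}

By spectral localization, $\Delta_j[A,S_\nu]\Delta_k=0$ unless $j\wedge k-1\leq\nu\leq j\vee k$. Moreover
\begin{equation}\label{com}
\|\Delta_j[A,S_\nu]\Delta_k\|\leq Cg(j\vee k)\,2^{j\wedge k}.
\end{equation}
For $|j-k|\leq4$ this follows from $\|[a,S_\nu]\|\leq C2^{-\nu}g(\nu)$, a consequence of \eqref{hx} and Schur's test. The other entries follow, up to taking adjoints, from
\begin{equation}\label{off}
\|\Delta_jAv\|\leq C2^j\|a-S_{j-3}a\|_{L^\infty}\|\nabla v\|\leq Cg(j)\|\nabla v\|,
\end{equation}
which holds when $v$ has spectrum in $\{|\xi|\leq2^{j-4}\}$. Since $W=W_J+\sum(W_{\nu+1}-W_\nu)(1-S_\nu)$, we get
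\begin{equation}\label{comW}
2^{-(j+k)/2}\|\Delta_j[A,W]\Delta_k\|\leq C\,2^{-|j-k|/2}\,g(j\vee k)\sum_{j\wedge k-1\leq\nu\leq j\vee k}|W_{\nu+1}-W_\nu|.
\end{equation}

\begin{lemma}\label{l:W3}
If $w$ and $d$ are slow and $|\log(W_{\nu+1}/W_\nu)|\leq\min\{1/4,\ \eta^2d_\nu/g(\nu)\}$, then {\rm(W3)} holds.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{comW} is at most $C\eta^2d_kW_k2^{-|j-k|/5}$. By Young's inequality, the left-hand side of (W3) is at most $C\eta^4\mc D\leq\eta^2\mc D$.
\end{proof}

\subsection{Final estimates}

\subsubsection{Proof of Theorem \ref{t:crit}(i)}

Choose $c>0$ such that the integral in \eqref{star} exceeds $c$ for large $\nu$. Set
$$
\beta=3M/\eta,\qquad\kappa=4/\eta^2,\qquad T=\min\{c/\kappa,\ \eta/\beta\}.
$$
For $0\leq t\leq T$ and real $\nu\geq J$, define $\Psi(t,\nu)$ by $\int_\Psi^\nu d\sigma/G(\sigma)=\kappa(T-t)$. Then
$$
f(\nu)/M\leq\Psi\leq\nu,\qquad\d_t\Psi=\kappa G(\Psi),\qquad\d_\nu\Psi=G(\Psi)/G(\nu)\leq1.
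$$
Let $\phi=-\beta t\Psi-3\g t/\eta$, and let $d=-\d_t\phi=3\g/\eta+\beta\Psi+\beta\kappa t\,G(\Psi)$. We have
\begin{equation}\label{HJ}
\g+f\leq\eta d/3,\qquad G\,|\d_\nu\phi|\leq\eta^2d/4,\qquad|\d_\nu\phi|\leq\eta.
\end{equation}
Also $0\leq\d_\nu d\leq\beta(1+\kappa t\,G'(\Psi))$. This quantity is $O(d/\Psi)$, and it is bounded when $\Psi$ is bounded, in both cases uniformly in $J$. As $d\geq\g$, we get $\d_\nu d\leq\eta d/2$ for $J$ large.

We share $\phi$ between the two weights according to which cost is lower:
$$
\log W_\nu=\int_J^\nu{\bf 1}_{\{g\leq F\}}(\sigma)\,\d_\sigma\phi(t,\sigma)\,d\sigma,\qquad\log w_\nu=\phi(t,\nu)-\log W_\nu.
$$
Then (W1) follows from the bounds on $\d_\nu\phi$ and $\d_\nu d$. By \eqref{HJ},
$$
g(\nu)\,|\log(W_{\nu+1}/W_\nu)|+F(\nu)\,|\log(w_{\nu+1}/w_\nu)|\leq\int_\nu^{\nu+1}G\,|\d_\sigma\phi|\,d\sigma\leq\eta^2d_\nu/2.
$$
This gives (W2), and (W3) by Lemma \ref{l:W3}. Since $2^{-3\g T/\eta}\,2^{-\beta t\nu}\leq w_\nu W_\nu\leq1$, Proposition \ref{p:tot} yields the estimate. \qed

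\subsubsection{Proof of Theorem \ref{t:life}(i)}

We take $w=1$, and we set $K=K_1+K_2$, $\beta=K/\eta^2$ and $C_0=8/\eta^2$. Let $\mc U(t,t_0)$ be the propagator of $Lu=0$. In this proof, ``bounded'' means bounded in terms of $N,\lambda_0,\Lambda_0,K_1,K_2$. Notice that \eqref{ode} implies $T\leq1/(C_0K_1)$.

\medskip\noindent\emph{The central range.}
On an interval where $|s-1/2|\leq1/4$, take $\log W_j=(s(t)-1/2)j-2\g t/\eta$. Then $d_j=2\g/\eta+|s'|j$, so (W1) holds for $J$ large. Condition \eqref{ode} gives (W2) and the hypothesis of Lemma \ref{l:W3}. Hence $\mc U(t,t_0):\HH^{s(t_0)}\to\HH^{s(t)}$ is bounded there.

\medskip\noindent\emph{The endpoint.}
Fix $n\geq J$. For $0\leq\beta t\leq1/4$ take
$$
\log W_j=\tfrac12(j\wedge n)-\beta t\,(j\vee n)-2\g t/\eta,\qquad\text{so that}\qquad d_j=2\g/\eta+\beta(j\vee n).
$$
Conditions (W1) and (W2) are clear, and $g(j)\leq\eta^2d_j$. Let us check (W3), writing $u=\sum\Delta_ku$. If $k>n$ or $k\geq j-4$, then $W_\nu\leq C2^{|j-k|/4}W_k$ in \eqref{comW}, and we argue as in Lemma \ref{l:W3}. With $l=(j-5)\wedge n$, the remaining terms add up to
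$$
\Delta_jAS_lWu-W\Delta_jAS_lu.
$$
The first of these contributes at most $C\eta^4\mc D$, by \eqref{off} and Young's inequality.

For the second we use the Carleson measure estimate (see \cite[Ch.~II, \S2 and Ch.~IV, \S4]{St}): if $\psi$ is a Schwartz function with $\psi(0)=0$, then
$$
\sum_j\bigl\|\bigl(\psi(2^{-j}D_x)b\bigr)\,S_{j-5}v\bigr\|^2\leq C_\psi\|b\|_{L^\infty}^2\|v\|^2.
$$
For $j\leq n$, only $(S_{j+2}-S_{j-3})a$ contributes to $\Delta_jAS_{j-5}u$, and this function has the form $2^{-j}\psi(2^{-j}D_x)\cdot\nabla S_{n+3}a$. Since $|\nabla S_{n+3}a|\leq CKn$, we obtain, using \eqref{off} for $j>n$,
$$
\sum_j2^{-(j-n)_+}\|\Delta_jAS_lu\|^2\leq CK^2n^2\|\nabla S_nu\|^2.
$$
Let $c_n=2^{-n}W_n^2$. Then $2^{-j}W_j^2\leq c_n2^{-(j-n)_+}$, $d_j\geq\beta n$ and $\beta n\,c_n\|\nabla S_nu\|^2\leq C\mc D$. So the second term contributes at most $C(K/\beta)^2\mc D=C\eta^4\mc D$, and (W3) holds.

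For solutions of $Lu=0$, Proposition \ref{p:tot} now gives
$$
\sum_{j\leq n}2^jx_j(U(t))^2\leq C'\,2^{2\beta tn}\|U(0)\|_{\HH^1}^2,
$$
with $C'$ bounded and independent of $n$. Multiply by $\beta t\,2^{-4\beta tn}$ and sum over $n$. This shows that $\mc U(t,0):\HH^1\to\HH^{1-2\beta t}$ is bounded.

\medskip\noindent\emph{The whole range.}
Our hypotheses are invariant under translation and reversal of time. So $\mc U(t,t_0):\HH^1\to\HH^{1-\veps}$ is bounded whenever $\veps:=2\beta|t-t_0|\leq1/2$. The form $(\d_tu,v)-(u,\d_tv)$ is conserved, and it identifies $\HH^{1-s}$ with the dual of $\HH^s$. Hence $\mc U(t,t_0):\HH^\veps\to\HH^0$ is bounded. By interpolation, so is $\mc U(t,t_0):\HH^s\to\HH^{s-\veps}$ for $\veps\leq s\leq1$.

Where $|s(t)-1/2|\geq1/4$, condition \eqref{ode} gives $s'\leq-2\beta$, so this last bound applies. Composing at most three propagators, we see that $\mc U(t,t_0):\HH^{s(t_0)}\to\HH^{s(t)}$ is bounded for all $0\leq t_0\leq t\leq T$. Duhamel's formula proves \eqref{new} for smooth $a$.

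\medskip\noindent\emph{Rough coefficients.}
The solutions of the mollified problems are bounded in $\HH^{s(T)}$ and, by the equation, equicontinuous in $\HH^{s(T)-1}$. A subsequence converges weakly for every $t$. The limit is a solution, it satisfies \eqref{new}, and by interpolation it is continuous in $\HH^r$ for $r<s(T)$.

For uniqueness, let $U\in C([0,T];\HH^r)$ solve the homogeneous problem, and fix $r'\in\,]0,r[\,$. By approximation, \eqref{new} applies to $S_nu$, with $s(0)=r'$, on a short time interval. We have $LS_nu=[A,S_n]u$, and by \eqref{com}
$$
\|[A,S_n]\|_{H^r\to H^{r'-1}}\leq CK\sum_{j\vee k\geq n}(j\vee k)\,2^{-(r-r')(j\vee k)}\longrightarrow0.
$$
Thus $u=0$ on that interval, and by iteration on $[0,T]$. The value of $T_*$ comes from integrating \eqref{ode} with equality. \qed

\section{Construction of the counterexamples}\label{s:ce}

In this section $N\geq2$, Sobolev norms are the usual ones, and $\chi$ is the one-dimensional cut-off function. All the matrices have the form $a={\rm diag}(1+2b,1,\dots,1)$. In the coordinates $t$, $y=x_1-t$ and $x'=(x_2,\dots,x_N)$,
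\begin{equation}\label{Ly}
L=\d_t^2-2\d_t\d_y-2\d_y(b\,\d_y)-\Delta_{x'}.
\end{equation}

\subsection{A growing profile}

The next lemma provides a solution $e^t\vphi(\xi)$ of the equation $\d_tv+B\d_\xi v+\d_\xi^3v=0$.

\begin{lemma}\label{l:prof}
For every $q\geq1$ there are real functions $\vphi\in\mc S(\R)\setminus\{0\}$ and $B\in C_b^\infty(\R)$ such that $\vphi'''+B\vphi'+\vphi=0$ and $\int\xi^l\vphi\,d\xi=0$ for $0\leq l<q$.
\end{lemma}

\begin{proof}
The $l$-th derivative of $1/\cosh$ equals $p_l(\tanh)/\cosh$, with $p_l$ a polynomial of degree $l$. By Rolle's theorem it has $l$ distinct zeros. So the roots of $p_l$ are simple and lie in $]-1,1[\,$. Let $\vphi_0$ be the $q$-th derivative, which has the required moments, and let $\xi_i$ be the zeros of $\vphi_0'$. Add to $\vphi_0$ the function
$$
-\tfrac16\sum_i(\vphi_0'''+\vphi_0)(\xi_i)\,(\xi-\xi_i)^3\,\chi\bigl((\xi-\xi_i)/\veps\bigr),
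$$
which is $O(\veps)$ in $C^2$. Then restore the moments by adding a smooth function, also $O(\veps)$ in $C^2$, supported in a fixed compact interval which avoids the $\xi_i$. Call the result $\vphi$.

For small $\veps$ the zeros of $\vphi'$ are still the points $\xi_i$, they are simple, and $\vphi'''+\vphi$ vanishes there. So $B:=-(\vphi'''+\vphi)/\vphi'$ is smooth. Near infinity it is a rational function of $\tanh\xi$ without poles at $\pm1$, hence $B\in C_b^\infty$.
\end{proof}

\subsection{The basic block}

\begin{prop}\label{p:block}
Let $m\in\N$, and let $f,g$ be gauges with doubling constant $D$. There is $c_0=c_0(m,D,N)\in\,]0,1[$ with the following property. Let $\tau>0$, and assume one of these two conditions:
\begin{itemize}
\item[\rm(A)] for arbitrarily large integers $n_0$ there is $n_1=2^in_0$, $i\geq1$, such that
$$
\sum_{n=n_0,\,2n_0,\,4n_0,\dots,\,n_1/2}\frac n{G(n)}\leq c_0\tau,\qquad n_0\leq c_0\min\{n_1,\ \tau f(n_1),\ \tau g(n_1)\};
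$$
\item[\rm(B)] $f(\nu)/\nu$ is unbounded on $[1,\infty[\,$.
\end{itemize}
Let $\mc B$ be the ball of radius $C_N(1+\tau)$. For every $R\geq4$ there is $b\in C_c^\infty(]0,6\tau[\,\times\mc B)$, with $|b|\leq1/R$ and $a\in\mc C(f,g)\cap\mc Z(f)$, and there is a smooth function $u$, such that
$$
\sup_{0\leq t\leq6\tau}\|u(t)\|_{H^{-m}}>R\int_0^{6\tau}\|Lu(t)\|_{H^m}\,dt.
$$
Moreover $u=0$ for $t\leq0$, $u(t)$ is supported in $\mc B$ for $t\leq6\tau$, and $Lu=0$ for $t\geq2\tau$.
\end{prop}

We prove the proposition on the interval $[-3\tau,3\tau]$, starting with case (A). We let $n_0\to\infty$; the symbols $O$ and $o$ refer to this limit, with $m,\tau,f,g,c_0$ fixed. Take $\vphi$ and $B$ from Lemma \ref{l:prof} with $q=2m+1$. Set $\mu_0=2^{4n_0}$ and $\mu_1=2^{4n_1}$, and define $\kappa$ by
\begin{equation}\label{kappa}
e^{\kappa\tau}=\mu_0^{2m+3}.
\end{equation}
By (A), we have $\kappa\tau\leq C_mc_0n_1$ and $\kappa\leq C_mc_0\min\{f(n_1),g(n_1)\}$.

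\subsubsection{Compression}

Place in $[-2\tau,-\tau]$ consecutive intervals $I_n$ of length $n/(c_0G(n))$, for $n=n_0,2n_0,\dots,n_1/2$. On $I_n$, let $\log\mu(t)$ increase from $4n$ to $8n$, its derivative being a rescaled fixed bump function. Let $\mu=\mu_0$ before these intervals and $\mu=\mu_1$ after them. Put $\omega=\mu'/\mu$. Then $0\leq\omega\leq Cc_0G(n)$ on $I_n$. Since $G$ grows polynomially, each derivative of $\omega$ is bounded by a power of $\log\mu(t)$. For $t\leq-\tau$ we set
$$
b=-\frac{\omega(t)}n\sum_{j=n}^{2n-1}y\,\chi(2^jy)\quad\text{on }I_n,\qquad b=0\quad\text{otherwise}.
$$
In terms of $\xi=\mu(t)y$, we have $b=-\omega y$ for $|\xi|\leq\mu^{1/2}$. In that region, \eqref{Ly} gives
$$
L\bigl(v(t,\mu y)\bigr)=\mc T^2v-2\mu\,\d_\xi\d_tv,\qquad\mc T:=\d_t+\omega\,\xi\d_\xi.
$$
Define
$$
v_0=\vphi,\qquad v_{l+1}(t)=-\int_t^{-\tau}\frac1{2\mu}\,\d_\xi^{-1}\mc T^2v_l\,dt'\quad(0\leq l<q).
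$$
The operator $\mc T$ preserves vanishing moments, and $\d_\xi^{-1}$ uses up one of them. So $v_l$ is a Schwartz function with $q-l$ vanishing moments. As $\mu$ is nondecreasing, an induction shows that $v_l$ and its time derivatives are $O(\mu(t)^{-l/2})$ in $\mc S$.

Let $u=\sum_{l\leq q}v_l(t,\mu y)$. Then $Lu=\mc T^2v_q$ for $|\xi|\leq\mu^{1/2}$. Elsewhere $Lu$ and its derivatives are $O(\mu^{-\infty})$. Since $q>2m$, we get $\d_y^lLu=O(1)$ for $l\leq m$. Finally, multiply $u$ by a fixed function of $t$ which vanishes near $-3\tau$ and equals $1$ for $t\geq-2\tau$. Then
\begin{equation}\label{src}
\d_y^lLu=O(\mu_0^{m+1})\quad(l\leq m),\qquad u=\vphi(\mu_1y)\ \text{ near }t=-\tau.
\end{equation}
For $t\geq-\tau$, we continue $u$ as the exact solution of $Lu=0$, with the coefficient defined below.

\subsubsection{Amplification}

From now on $\mu=\mu_1$. Let $\theta(t)=\chi(2t/\tau)$, $k=\lfloor\mu^{2/3}\rfloor$ and $\delta=2\sqrt{\kappa\mu}/k$, so that $\delta\sim\kappa^{1/2}\mu^{-1/6}$. For $|t|\leq\tau$ we set
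\begin{equation}\label{amp}
b=\frac\kappa\mu\Bigl(\theta^2B(\mu y)+\frac{2\theta}\delta\cos kx_2\Bigr).
\end{equation}
The second term is a laminate, whose role is to produce the third derivative in Lemma \ref{l:prof}. With $\mc A(t)=\exp\bigl(\kappa\int_{-\tau}^t\theta^2\bigr)$, consider
$$
u_{\rm app}=\mc A(t)\Bigl(\vphi+\theta\delta\,\vphi''\cos kx_2+\tfrac18\theta^2\delta^2\vphi^{(4)}\cos2kx_2\Bigr),
$$
where the profiles are evaluated at $\mu y$. We divide each term of $Lu_{\rm app}$ by $\kappa\mu\mc A$. Modulo functions which are $O(\delta)$ and rapidly decreasing in $\mu y$, we find
\begin{align*}
(\d_t^2-2\d_t\d_y)u_{\rm app}:&\qquad-2\theta^2\vphi',\\
-2\d_y(b\,\d_yu_{\rm app}):&\qquad-2\theta^2(B\vphi')'-4\theta\delta^{-1}\vphi''\cos kx_2-4\theta^2\vphi^{(4)}\cos^2kx_2,\\
-\d_2^2u_{\rm app}:&\qquad4\theta\delta^{-1}\vphi''\cos kx_2+2\theta^2\vphi^{(4)}\cos2kx_2.
\end{align*}
The sum is $-2\theta^2(\vphi+B\vphi'+\vphi''')'=0$.

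The functions $u$ and $u_{\rm app}$ depend only on $t$ and $(x_1,x_2)\in\R\times(\R/2\pi\mathbb Z)$, and they coincide near $t=-\tau$. On this cylinder $\|Lu_{\rm app}\|_{L^2}=O(\mc A\kappa\delta\mu^{1/2})$. For large $n_0$ we have $|\nabla_{t,x}b|\leq C_m\kappa$. The classical energy inequality then gives
\begin{equation}\label{err}
\|\nabla_{t,x}(u-u_{\rm app})(\tau)\|_{L^2}=O\bigl(e^{C_m\kappa\tau}\kappa\delta\mu^{1/2}\bigr)=o(\mu^{1/2}),
\end{equation}
provided $c_0$ is so small that $e^{C_m\kappa\tau}\leq\mu^{1/12}$. Near $t=\tau$ we have $u_{\rm app}=\mc A(\tau)\vphi(\mu y)$, with $\mc A(\tau)\geq e^{\kappa\tau}$.

\subsubsection{Return to low frequencies}

For $t\geq\tau$ we set $b(t,y)=b(-t,-y)$. The operator \eqref{Ly} keeps its form under this reflection. Apply the compression step to the profile $\vphi'(-\xi)$, reflect the result, and multiply it by $\chi(y)$. We obtain a function $u^\sharp(t,y)$ on $[\tau,3\tau]$ which vanishes near $3\tau$ and equals $\chi(y)\vphi'(\mu y)$ near $\tau$. The function $h=Lu^\sharp$ is supported in $|y|\leq2$ and satisfies the bound in \eqref{src}.

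Let $\bar u$ be the mean of $u$ in $x_2$. It solves $L\bar u=0$ for $t\geq\tau$. In the original coordinates, Green's formula and \eqref{err} give
$$
\int_\tau^{3\tau}\!\!\int\bar u\,h\,dx_1\,dt=\int(\d_t\bar u-\d_1\bar u)\,u^\sharp\,dx_1\Big|_{t=\tau}=-2\mc A(\tau)\bigl(\|\vphi'\|_{L^2}^2+o(1)\bigr).
$$
Choose $\psi\in C_c^\infty(\R^{N-1})$ whose translates by $2\pi\mathbb Z^{N-1}$ add up to $(2\pi)^{1-N}$. The left-hand side then equals $\iint u\,\psi h\,dx\,dt$.

Now multiply both $b$ and the source $Lu$ by a cut-off function $\zeta(x)$, equal to $1$ on a ball of radius a large multiple of $1+\tau$, and solve the equation again with zero data. By finite speed of propagation, the new $u$ is compactly supported in $x$ and is unchanged on the support of $\psi h$. Both $\|\psi h\|_{H^m}$ and $\|Lu\|_{H^m}$ are $O(\mu_0^{m+1})$. By \eqref{kappa}, the ratio of $\sup\|u\|_{H^{-m}}$ to $\int\|Lu\|_{H^m}$ is at least a fixed multiple of $\mu_0$. It exceeds $R$ for $n_0$ large.

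\subsubsection{Regularity of the coefficient}

Here $C$ depends only on $m,D,N$, and $n_0$ is large. Consider an increment of length $2^{-\nu}$, $\nu\geq1$.

Since $G(n)/n\leq f(n)\leq f(j)$, the $j$-th term of the compression has derivatives in $(t,x)$ of order $l\leq2$ bounded by $Cc_0f(j)2^{(l-1)j}$. The second differences of the sum of these terms, in any direction, are therefore at most
$$
Cc_0\sum_jf(j)\min\{2^{-j},2^{j-2\nu}\}\leq Cc_0\,2^{-\nu}f(\nu).
$$
At a given time only one interval $I_n$ is active. So the first differences in $x$ are at most
$$
Cc_0\,g(n)\min\{2^{-n},2^{-\nu}\}\leq Cc_0\,2^{-\nu}g(\nu).
$$
The reflected part obeys the same bounds. The first term of \eqref{amp} has first differences in $(t,x)$ bounded by
$$
C\kappa\min\{2^{-n_1},2^{-\nu}\}\leq Cc_0\,2^{-\nu}\min\{f(\nu),g(\nu)\}.
$$
The laminate has Lipschitz constant $O(\kappa^{1/2}\mu^{-1/6})=o(1)$. These bounds persist after multiplication by $\zeta$, and $\sup|b|=o(1)$. For $c_0$ small, case (A) is proved.

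\subsubsection{Case (B)}

This is the classical resonance of \cite{CDGS}. Let $\mu=2^\nu$ and $\kappa=c_0f(\nu)$, where $\nu\to\infty$ and $f(\nu)/\nu\to\infty$. Let $\Theta(t)=\kappa\int_{-\infty}^t\theta(t')\cos^2(\mu t')\,dt'$. The function $u=e^{\Theta}\cos(\mu t)\cos(\mu x_1)$ solves $Lu=0$ for
$$
2b=\kappa\mu^{-1}\theta\sin(2\mu t)-\mu^{-2}(\Theta''+\Theta'^2).
$$
Here $|b|\leq C\kappa/\mu$ and $|b'|\leq C\kappa$. Cut off $u$ in time and localize in space as above. Then $a\in\mc C(f,g)\cap\mc Z(f)$ for $c_0$ small, and $\|Lu\|_{H^m}=O(\mu^{m+1})$. Testing $u$ against $\cos(\mu x_1)$ times a bump function bounds $\sup\|u\|_{H^{-m}}$ from below by a fixed multiple of $\mu^{-m}e^{\kappa\tau/3}$. This beats every power of $\mu$, and Proposition \ref{p:block} is proved. \qed

\subsection{Proof of Theorems \ref{t:crit}(ii) and \ref{t:life}(ii)}

Suppose that \eqref{star} fails. We claim that (A) or (B) holds for all $m$ and $\tau$. We may assume that $f(\nu)\leq M_0\nu$. The gauge $f$ is unbounded, since otherwise \eqref{star} would hold. For every $M$ there are arbitrarily large $\nu$ for which the integral in \eqref{star} is less than $1/M$.

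Take $M$ large and $n_0=\lceil2f(\nu)/M\rceil$, and let $n_1$ be the largest number $2^in_0\leq\nu$. Then
$$
\sum_n\frac n{G(n)}\leq2\int_{n_0/2}^\nu\frac{d\sigma}{G(\sigma)}\leq\frac2M,\qquad n_0\leq\frac{3D}Mf(n_1)\leq\frac{3DM_0}M\,n_1.
$$
The term $n=n_1/2$ of the sum gives $g(n_1)\geq Mn_1/4$. Hence (A) holds when $M$ is large, which proves the claim.

Condition \eqref{star} also fails for the gauges $2^{-l}f$ and $2^{-l}g$. For each $l\geq4$, apply Proposition \ref{p:block} to them with $m=R=l$ and $\tau=8^{-l}$, and translate the block to the interval $]8^{-l},7\cdot8^{-l}[\,$. These intervals are disjoint. The sum $b=\sum b_l$ defines a matrix in $\mc C(f,g)\cap\mc Z(f)$, smooth for $t\neq0$ and equal to the identity outside a compact set. Continue each $u_l$ beyond its block as a solution of $Lu_l=0$. Whatever $m,T,C$ are, $u_l$ violates \eqref{fl} for large $l$. This proves Theorem \ref{t:crit}(ii).

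Now let $f=K_1\nu$ and $g=K_2\nu$, with $K_1\leq K_2$. Then $G(n)=K_2n$ for large $n$, and (A) holds with
$$
i=\bigl\lceil\log\bigl(K_2/(c_0K_1)\bigr)\bigr\rceil,\qquad\tau=i/(c_0K_2).
$$
Take the blocks corresponding to $R=4,5,\dots$, and translate them in space so that their balls are at mutual distance greater than $1$. The resulting matrix lies in $\mc C(f,g)$, and \eqref{fl} fails for $T\geq6\tau$. This proves Theorem \ref{t:life}(ii). \qed

\section{The case of one space dimension}\label{s:1d}

It remains to prove the estimate of Theorem \ref{t:iso}. When $N=1$, compression preserves the size and the total variation of a wave. Amplification requires a wave travelling in the opposite direction, and we exploit this transversality.

Write $s=1/2+3\alpha$. As before, we may assume that $a\in C_b^\infty$. Constants now depend only on $\lambda_0,\Lambda_0,K,\alpha$.

\subsection{Reduction to a first order system}

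Let $Lu=0$, with smooth data supported in an interval of length $2$. Set
$$
c=\sqrt a,\qquad\ell=\tfrac12\ln c,\qquad\d_\pm=\d_t\pm c\,\d_x,\qquad v=\int_{-\infty}^x\d_tu.
$$
Then $\d_\pm v=\pm c\,\d_\pm u$. So the functions $r=e^\ell u-e^{-\ell}v$ and $\rho=e^\ell u+e^{-\ell}v$ satisfy
\begin{equation}\label{sys}
\d_+r=\rho\,\d_+\ell,\qquad\d_-\rho=r\,\d_-\ell.
\end{equation}
Let $H_0$ be the $C^{3\alpha}$ norm of $(r,\rho)$ at $t=0$. By Sobolev embedding, $H_0\leq C\|U(0)\|_{\HH^s}$. We will prove that, for some $T>0$,
\begin{equation}\label{sup}
|r|+|\rho|\leq CH_0\qquad\text{on }[0,T]\times\R.
\end{equation}
Since $u$ and $\d_tu=\d_xv$ are supported in an interval of bounded length, \eqref{sup} gives $\|U(t)\|_{\HH^0}\leq C\|U(0)\|_{\HH^s}$. General data are split by a partition of unity $\zeta(\cdot-i)$, $i\in\mathbb Z$, using finite speed of propagation and the equivalence $\|w\|_{H^\sigma}^2\sim\sum_i\|\zeta(\cdot-i)w\|_{H^\sigma}^2$. Duhamel's formula then gives the theorem.

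We choose $\beta$ large, then $J$ large, and $T=2^{-J}$. The first differences of $a$ at scale $2^{-\nu}$ are $O(\nu^22^{-\nu})$, so $c$ and $\ell$ are log-Zygmund too. Let $c=\sum_{k\geq J}c_k$ and $\ell=\sum_{k\geq J}\ell_k$ be their Littlewood-Paley decompositions in $(t,x)$, and let $\nabla=\nabla_{t,x}$. The blocks with $k>J$ are averages of second differences, so
$$
|\nabla^i\ell_k|\leq Ck\,2^{(i-1)k}\quad(k>J,\ i\leq2),\qquad|\nabla\ell_J|\leq CJ^2,\qquad|\nabla^2\ell_J|\leq CJ2^J,
$$
and likewise for $c$.

We extend $r,\rho$, and the solutions of the transport equations below, to $t<0$ by their initial values. Let $o_j[\vphi](t,x)$ be the oscillation of a function $\vphi$ on the box $[t-2^{-j},t]\times[x-2^{-j},x+2^{-j}]$. Let $\vphi^j$ be a mollification of $\vphi$ which uses only the values in this box. Then
$$
|\vphi-\vphi^j|+2^{-j}|\nabla\vphi^j|+2^{-2j}|\nabla^2\vphi^j|\leq C\,o_j[\vphi].
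$$
A Lipschitz curve $x=\Gamma(t)$ is \emph{transversal for $r$} if $-\sqrt{\Lambda_0}\leq\Gamma'\leq0$, and \emph{for $\rho$} if $0\leq\Gamma'\leq\sqrt{\Lambda_0}$. Vertical lines are transversal for both, and the characteristics of $\d_+$ are transversal for $\rho$. Set
$$
\delta_j=1/(\beta j),\qquad E_j(t)=2^{(\beta t-2\alpha)j}.
$$
For $J$ large we have $\beta T\leq\alpha$ and $2^{-j}\leq\delta_j\leq1$. Let $\Omega$ be the least constant such that, for $0\leq t\leq T$ and $j\geq J$,
\begin{equation}\label{boot}
|\vphi|\leq\Omega,\qquad\frac1{\delta_j}\int_{t-\delta_j}^to_j[\vphi]\bigl(t',\Gamma(t')\bigr)\,dt'\leq\Omega E_j(t),
\end{equation}
for $\vphi\in\{r,\rho\}$ and all curves $\Gamma$ transversal for $\vphi$. It is finite, because $r$ and $\rho$ are bounded and Lipschitz. Adding consecutive time windows, we get along such curves
\begin{equation}\label{long}
\int_0^to_j[\vphi]\,dt'\leq2\delta_j\Omega E_j(t)\leq2\,\Omega\,2^{-\alpha j}.
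\end{equation}
We will show that $\Omega\leq C\beta H_0+\Omega/2$, which implies \eqref{sup}. By symmetry it suffices to estimate $r$. Fix $\nu\geq J$, $t\in[0,T]$ and a curve $\Gamma$ transversal for $r$. Write $[\vphi]$ for the mean of $o_\nu[\vphi]$ along $\Gamma$ over $[t-\delta_\nu,t]$. For a large constant $C_1$, let
$$
\mc K=\{(t',x):\ 0\leq t'\leq t,\ |x-\Gamma(t)|\leq C_1(t-t'+\delta_\nu)\}.
$$

\subsection{Two auxiliary estimates}

\begin{lemma}\label{l:tv}
Let $\d_+\vphi=h$ at positive times, and let $\Xi$ be a smooth function. Set $H=\d_xh-\d_t\Xi-\d_x(c\,\Xi)$. Then
$$
[\vphi]\leq C\beta\nu\,2^{-\nu}\Bigl(\|H\|_{L^1(\mc K)}+\|h\|_{L^\infty}+\|\Xi\|_{L^\infty}+\|\d_x\vphi(0)\|_{L^\infty}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\mc N$ be the sum in parentheses, and let $\Gamma_*=\Gamma-(1+\sqrt{\Lambda_0})2^{-\nu}$. The function $p=\d_x\vphi-\Xi$ solves $\d_tp+\d_x(cp)=H$, so $\d_t|p|+\d_x(c|p|)\leq|H|$. Consider the arc of $\Gamma_*$ over $[t-C\delta_\nu,t]$. At positive times, the backward characteristics from this arc sweep a subset of $\mc K$. Integrating over that subset gives $\int(c-\Gamma')|p|\,dt'\leq C\mc N$ along the part of the arc with $t'\geq0$. There, the derivative of $\vphi$ along the arc is $h-(c-\Gamma')(p+\Xi)$; for $t'<0$ it is $\Gamma'\d_x\vphi(0)$. So the variation of $\vphi$ on the arc is at most $C\mc N$.

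Each point of the box at $(t',\Gamma(t'))$ lies to the right of $\Gamma_*$, and its backward characteristic meets $\Gamma_*$ within a time $C2^{-\nu}$. Hence $o_\nu[\vphi](t',\Gamma(t'))$ is at most $C2^{-\nu}\mc N$ plus the variation of $\vphi$ on $\Gamma_*$ over $[t'-C2^{-\nu},t']$. It remains to average in $t'$.
\end{proof}

\begin{lemma}\label{l:mol}
For $n\geq J$ one has $\|\d_-\rho^n\|_{L^1(\mc K)}\leq Cn^2\Omega$.
\end{lemma}

\begin{proof}
For times less than $2^{-n}$ we use $|\nabla\rho^n|\leq C2^n\Omega$. For later times, \eqref{sys} gives
$$
\d_-\rho^n=\bigl(\d_x(c\rho)^n-c\,\d_x\rho^n\bigr)+\bigl(r\,\d_-\ell-\rho\,\d_xc\bigr)^n.
$$
The first term is $O(n^2\Omega)$, because $o_n[c]\leq Cn^22^{-n}$. The second is a linear combination of terms $(\Theta\,\d c)^n$, with $\Theta\in\{\rho,r,r/c\}$ and $\d\in\{\d_t,\d_x\}$. The blocks $c_j$ with $j\leq n$ contribute $O(n^2\Omega)$. For $j>n$ we write
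$$
\Theta\,\d c_j=\d(\Theta^jc_j)+O\bigl(j\,o_j[\Theta]\bigr).
$$
After mollification the first term is $O(j2^{n-j}\Omega)$. By \eqref{long} on vertical lines, the second has local $L^1$ norm $O(j2^{-\alpha j}\Omega)$. We conclude by summing over $j$.
\end{proof}

\subsection{Final estimate}

Write $r=r_*+\sum_{k\geq J}r_k$, where $\d_+r_*=0$ with $r_*(0)=r(0)$, and $\d_+r_k=\rho\,\d_+\ell_k$ with $r_k(0)=0$.

The datum $r(0)$ is the sum of a function of size $C2^{-3\alpha\nu}H_0$ and of a smooth function with Lipschitz constant $C2^{(1-3\alpha)\nu}H_0$. So Lemma \ref{l:tv} gives
\begin{equation}\label{r0}
|r_*|\leq H_0,\qquad[r_*]\leq C\beta\nu\,2^{-3\alpha\nu}H_0\leq C\beta H_0E_\nu(t).
\end{equation}

For $k>J$ we have
\begin{equation}\label{nf}
\d_+(r_k-\rho^k\ell_k)=(\rho-\rho^k)\,\d_+\ell_k-\ell_k\,\d_+\rho^k=O\bigl(k\,o_k[\rho]\bigr).
\end{equation}
We integrate along the characteristics and use \eqref{long}. For $J$ large, up to time $t$,
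\begin{equation}\label{rk}
|r_k|\leq C\Omega\bigl(\beta^{-1}E_k(t)+k2^{-k}\bigr)\leq C\beta^{-1}\Omega E_k(t),\qquad|r_J|\leq CJ^22^{-J}\Omega.
\end{equation}
It follows that $|r|\leq H_0+\Omega/2$ and that $\sum_{k>\nu}[r_k]\leq C\beta^{-1}\Omega E_\nu(t)$.

Now let $J\leq k\leq\nu$. Put $n=\lceil\nu/\alpha\rceil$, $\tilde c=\sum_{j\leq n}c_j$ and $\tilde\d_\pm=\d_t\pm\tilde c\,\d_x$. Then $|\nabla\tilde c|\leq C\nu^2$ and $|c-\tilde c|\leq Cn2^{-n}$. Let $\bar\rho=\rho^k$ if $k>J$, and $\bar\rho=0$ if $k=J$. Define
$$
\Xi=\frac{(\rho^n-\bar\rho)\,\tilde\d_+\ell_k}{2\tilde c},\qquad h=(c+\tilde c)\,\Xi-\ell_k\,\tilde\d_+\bar\rho,
$$
and let $\vphi$ solve $\d_+\vphi=h$, with $\vphi=-\bar\rho\,\ell_k$ at time $0$. The functions $\Xi$, $h$ and $\nabla(\bar\rho\,\ell_k)$ are $O(\nu^2\Omega)$. As in \eqref{nf},
$$
\d_+(r_k-\bar\rho\,\ell_k-\vphi)=(\rho-\rho^n)\,\d_+\ell_k+O\bigl(\nu^2\Omega\,|c-\tilde c|\bigr).
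$$
By \eqref{long} and the choice of $n$, we get $|r_k-\bar\rho\,\ell_k-\vphi|\leq C\nu^22^{-\nu}\Omega$.

We apply Lemma \ref{l:tv} to $\vphi$. Here
$$
H=-\tilde\d_-\Xi+\Xi\,\d_x\tilde c-\d_x(\ell_k\,\tilde\d_+\bar\rho),
$$
so $\rho^n$ is differentiated only along $\tilde\d_-$. Therefore
$$
|H|\leq C\bigl(\nu^2|\d_-\rho^n|+\nu^4\Omega+k2^k\,o_k[\rho]\bigr),
$$
with $o_k[\rho]$ replaced by $\Omega$ when $k=J$. By Lemma \ref{l:mol}, the first two terms have $L^1(\mc K)$ norm $O(\nu^4\Omega)$. So does the third when $k=J$, since $T=2^{-J}$.

For $k>J$, cut $\mc K$ into time slabs of height $\delta_k$. The $i$-th slab from the top, $i\geq0$, has width at most $C(i+1)\delta_k$, because $\delta_\nu\leq\delta_k$. Using \eqref{boot} on vertical lines, we get
$$
\|o_k[\rho]\|_{L^1(\mc K)}\leq C\delta_k^2\,\Omega E_k(t)\sum_i(i+1)2^{-i}.
$$
Altogether, for $J\leq k\leq\nu$,
$$
[r_k]\leq C\beta\nu^52^{-\nu}\Omega+C\beta^{-1}\,\frac\nu k\,2^{k-\nu}\,\Omega E_k(t).
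$$
We sum over $k$, using $E_k\leq2^{2\alpha(\nu-k)}E_\nu$ and $\nu/k\leq1+\nu-k$. With \eqref{r0} and \eqref{rk}, this gives
$$
[r]\leq C\Bigl(\beta H_0+\bigl(\beta^{-1}+\beta\nu^62^{-(1-2\alpha)\nu}\bigr)\Omega\Bigr)E_\nu(t).
$$
Choosing $\beta$ large and then $J$ large, we obtain $\Omega\leq C\beta H_0+\Omega/2$. This proves \eqref{sup} and completes the proof of Theorem \ref{t:iso}. \qed

{\small
\begin{thebibliography}{99}
\bibitem{CR} W. Chen, M. Reissig: \emph{Loss of derivatives for hyperbolic operators with coefficients oscillating in time}, arXiv:2610.13343.
\bibitem{CC} M. Cicognani, F. Colombini: \emph{Modulus of continuity of the coefficients and loss of derivatives in the strictly hyperbolic Cauchy problem}, J. Differential Equations 221 (2006).
\bibitem{CDGS} F. Colombini, E. De Giorgi, S. Spagnolo: \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa 6 (1979).
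\bibitem{CDS} F. Colombini, D. Del Santo: \emph{A note on hyperbolic operators with log-Zygmund coefficients}, J. Math. Sci. Univ. Tokyo 16 (2009).
\bibitem{CDF} F. Colombini, D. Del Santo, F. Fanelli: \emph{No loss of derivatives for hyperbolic operators with Zygmund-continuous coefficients in time}, arXiv:2001.09202.
\bibitem{CDF2} F. Colombini, D. Del Santo, F. Fanelli: \emph{Well-posedness results for hyperbolic operators with coefficients rapidly oscillating in time}, arXiv:2301.10854.
\bibitem{CDFM} F. Colombini, D. Del Santo, F. Fanelli, G. M\'etivier: \emph{Time-dependent loss of derivatives for hyperbolic operators with non regular coefficients}, Comm. Partial Differential Equations 38 (2013); arXiv:1305.1095.
\bibitem{CDFM2} F. Colombini, D. Del Santo, F. Fanelli, G. M\'etivier: \emph{A well-posedness result for hyperbolic operators with Zygmund coefficients}, J. Math. Pures Appl. 100 (2013).
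\bibitem{CL} F. Colombini, N. Lerner: \emph{Hyperbolic operators with non-Lipschitz coefficients}, Duke Math. J. 77 (1995).
\bibitem{CM} F. Colombini, G. M\'etivier: \emph{The Cauchy problem for wave equations with non Lipschitz coefficients; application to continuation of solutions of some nonlinear wave equations}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\bibitem{GHP} E. Galiffi, P. A. Huidobro, J. B. Pendry: \emph{Broadband nonreciprocal amplification in luminal metamaterials}, Phys. Rev. Lett. 123 (2019).
\bibitem{GG} M. Ghisi, M. Gobbino: \emph{Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers}, arXiv:2608.24286.
\bibitem{QK} M. Quezada de Luna, D. I. Ketcheson: \emph{Two-dimensional wave propagation in layered periodic media}, arXiv:1309.6666.
\bibitem{St} E. M. Stein: \emph{Harmonic Analysis}, Princeton University Press (1993).
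\bibitem{Tar} S. Tarama: \emph{Energy estimate for wave equations with coefficients in some Besov type class}, Electron. J. Differential Equations (2007).
\end{thebibliography}}

\end{document}
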